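\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{wide,labelindent=0pt,label=(\roman*)}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Off-Diagonal Spectral Asymptotics near the Boundary:\\ a Proof by Commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of V.~Ivrii's uniform asymptotics for the kernel $e_h(x,y,\tau)$ of the spectral projector of a second order elliptic operator near a Dirichlet or Neumann boundary. We obtain the remainder $O(h^{1-d})$ for all $d\ge2$ and all nearby $x,y$, including the zone $|x-y|\approx h^{1/3}$, $d=2$, which was left open.

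The proof uses $L^2$-estimates of the resolvent, two commutations with rotations or dilations, and one explicit change of variables.
\end{abstract}

\section{Introduction}

\paragraph{Asymptotics away from the boundary.}
Let $e_h(x,y,\tau)$ be the kernel of the spectral projector $E_A=\mathbf 1_{(-\infty,\tau)}(A)$ of an elliptic operator $A$ in dimension $d$. At interior points its sharp asymptotics goes back to B.~M.~Levitan, V.~G.~Avakumovi\'c and L.~H\"ormander \cite{Ho}. For off-diagonal versions see \cite{CH} and \cite[Theorem 1.1]{Iv}. The usual proof represents the propagator by an oscillatory integral.

\paragraph{Asymptotics near the boundary.}
Near the boundary glancing rays destroy this representation. The diagonal $x=y$ was treated by R.~Seeley \cite{Se} and V.~Ivrii \cite{Iv0,Book}. Asymptotics uniform in $x,y$ is the main result of \cite{Iv} (Theorem~1.2 there). Its proof, the only one known to us, applies propagation of singularities, successive approximations and geometric optics in overlapping zones, and relies on \cite{Book}. The proof below constructs no propagator, follows no billiard rays and does not use the diagonal results. It quotes only standard elliptic and parabolic regularity and the decay of the Fourier transform of a ball.

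Let $A$ be self-adjoint in $L^2(X)$ and given in $X\cap B(0,1)$ by
\begin{equation}\label{A}
A=\sum_{j,k}(hD_j-V_j)g^{jk}(hD_k-V_k)+V .
\end{equation}
The coefficients are real and bounded in $C^K$, $K=K(d)$, and $g=(g^{jk})$ is symmetric and uniformly positive. We write $\bV=(V_j)$ and $a(x,\xi)=g(\xi-\bV)\cdot(\xi-\bV)+V$. As in \cite[(3.5)]{Iv}, we use normal coordinates and normal gauge, so that $X=\{x_1>0\}$ in $B(0,1)$ and
\begin{equation}\label{normal}
g^{1k}=\delta_{1k},\qquad V_1=0 .
\end{equation}
The reflection of $y=(y_1,y')$ is then $\tilde y=(-y_1,y')$. Inside the ball the domain of $A$ consists of the $H^2_{\rm loc}$-functions with $u=0$ or with $\partial_1u=0$ on $\partial X$. The upper sign in $\mp$ refers to the first case. Nothing is assumed outside the ball. The $\xi$-microhyperbolicity condition of \cite{Iv} amounts to
\begin{equation}\label{mh}
|V-\tau|\ge\epsilon_0 .
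\end{equation}
Put
\[
\cW(\zeta;w)=(2\pi h)^{-d}\int_{a(w,\xi)<\tau}e^{i\zeta\cdot\xi/h}\,d\xi,\qquad
w^*=\Bigl(\frac{x_1^2+y_1^2}{2(x_1+y_1)},\ \frac{x'+y'}2\Bigr),
\]
with $w_1^*=0$ if $x_1=y_1=0$. The point $w^*$ is the center of mass of the segment $[\tilde y,x]$ folded into $\bar X$.

\begin{theorem}\label{T1}
Let $d\ge2$. Under these assumptions, uniformly in $x,y\in\bar X\cap B(0,\frac12)$,
\begin{equation}\label{main}
e_h(x,y,\tau)=\cW\bigl(x-y;\tfrac12(x+y)\bigr)\mp\cW(x-\tilde y;w^*)+O(h^{1-d}).
\end{equation}
\end{theorem}

To recover the statement of \cite{Iv}, extend the coefficients evenly in $x_1$, put $\ell=|x-y|+x_1+y_1$, and define
\begin{align}
e_h^{\mathsf W}&=\cW\bigl(x-y;\tfrac12(x+y)\bigr)\mp\cW\bigl(x-\tilde y;\tfrac12(x+\tilde y)\bigr),\notag\\
e_{h,\mathsf{corr}}&=\mp\Bigl(\cW(x-\tilde y;w^*)-\cW\bigl(x-\tilde y;\tfrac12(x+\tilde y)\bigr)\Bigr).\label{corr}
\end{align}

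\begin{theorem}\label{T2}
In the framework of Theorem~\ref{T1}:
\begin{enumerate}
\item If $d\ge3$, then $e_h=e_h^{\mathsf W}+O(h^{1-d})$.
\item If $d=2$, then $e_h=e_h^{\mathsf W}+e_{h,\mathsf{corr}}+O(h^{-1})$, and
\[
|e_{h,\mathsf{corr}}|\le C\min\bigl(h^{-3/2}(\ell+h)^{1/2},\ h^{-1/2}\ell^{-3/2}\bigr).
\]
\item If $d=2$, $\delta>0$, $\ell\ge h^{1/3+\delta}$ and $x_1+y_1\le\ell/2$, then $e_h=O(h^{-1-3\delta/2})$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item In \cite{Iv} the asymptotics in (ii) is stated under one of the conditions $\ell\le h^{1/3+\delta}$, $\ell\ge h^{1/3-\delta}$, or $x_1+y_1\ge C_0(\ell^2+h^{2/3-2\delta})$, with $\delta>0$ small. Removing them is the problem posed in \cite[Remark 6.1(i)]{Iv}. When all three fail, (iii) applies and gives the upper bound of \cite{Iv}, with $\delta$ renamed. The exponent $3\delta/2$ is attained in the flat Neumann half-plane.
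\item The correction term is determined modulo $O(h^{-1})$ by the asymptotics itself. We use \eqref{corr} because \cite[(5.53)]{Iv} contains misprints. As printed it is always $O(h^{-1})$, whereas \eqref{corr} reaches the order $h^{-5/4}$ for $A=-h^2\Delta+x_1$, $\tau=1$, $x=y$, $x_1\asymp h^{1/2}$. To first order, moving $w$ from the boundary to $w^*$ shifts the phase at the stationary points by $-(x_1^2+y_1^2)a_{x_1}/(4\xi_1)$. This is the term in \cite[(5.49)--(5.50)]{Iv}, where $1/(2|\xi_1|)$ is printed in place of $-1/(4\xi_1)$.
\end{enumerate}
\end{remark}

\paragraph{Ideas of the proof. I.}
Reflection replaces the boundary by a kink of the coefficients. This device, the mollification of the kink on a frequency-dependent scale, and the critical length $h^{1/3}$ are familiar from H.~Smith and C.~Sogge \cite{SS}. Following \AA.~Pleijel \cite{Pl} and S.~Agmon and Y.~Kannai \cite{AK}, we express the projector through the resolvent $R(\tau\pm i\eta)$, $\eta\ge h$, which sees distances up to $T=h/\eta$. E.~Mourre's differential inequality \cite{Mo} gives the basic bound $h^{-d}$ (Section~\ref{S2}). To get the remainder $O(h^{1-d})$ we must improve this bound by the factor $T$, and by a further factor summable over dyadic $T$.

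\paragraph{Ideas of the proof. II.}
In the spirit of S.~Klainerman's vector field method \cite{Kl}, we commute with the symmetries of the flat operator (Section~\ref{S3}). Rotations about $x$ and about $y$ differ by a translation orthogonal to $x-y$. Commuting with them therefore confines the momenta to an angle $\sigma=\max(T,\eta^{1/2})$ and gains the factor $\sigma$. Dilations supply the summable factor. Two commutations suffice, and a kink can bear two, since its second derivative is a measure. For $T\ge h^{1/3}$ we have $\sigma=T$, and nothing more is needed.

\paragraph{Ideas of the proof. III.}
For $T\le h^{1/3}$ we average the coefficients along straight segments, as in the eikonal approximation of scattering theory \cite{Gl}. This gives an approximate Green function with relative error $T\sigma/\eta$ (Section~\ref{S4}). The same commutator estimate, applied to the error, gains the factor $\sigma$, and $T\sigma^2/\eta=T$.

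\section{Resolvent method}\label{S2}

\subsection{Framework}

In Sections~\ref{S2}--\ref{S4}, $H$ is an operator of the form \eqref{A}--\eqref{mh} on all of $\bR^d\ni w=(w_1,w')$. Its coefficients $c\in\{g^{jk},V_j,V\}$ are smooth, constant outside a fixed ball, and may depend on $h$. Apart from ellipticity and \eqref{mh}, the only bounds uniform in $h$ are
\begin{equation}\label{class}
|\partial_{w'}^\beta c|+|\partial_1\partial_{w'}^\beta c|\le C,\qquad
|\partial_1^2\partial_{w'}^\beta c|\le\omega(w_1),\qquad\int\omega\le C\qquad(|\beta|\le3).
\end{equation}
The resolvent $R=R(z)=(H-z)^{-1}$ preserves the Schwartz space, which justifies all commutations below. By a linear change of $w'$, a linear gauge transformation and a shift of $\tau$, we arrange that $a(0,\xi)=|\xi|^2$. Then $|\tau|\ge\epsilon_0$. With $H_0=-h^2\Delta$ and $R_0=(H_0-z)^{-1}$, we have
\begin{equation}\label{b}
H-H_0=\sum_{|\alpha|\le2}b_\alpha(w)(hD')^\alpha,\qquad b_\alpha=O(|w|+h),
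\end{equation}
and the $b_\alpha$ satisfy \eqref{class} for $|\beta|\le2$.

We may assume that $h$ is small. Fix $\eta\in[h,1]$ and put
\[
T=h/\eta,\qquad\sigma=\max(T,\eta^{1/2}),\qquad\rho=T\sigma,\qquad\mu=\sigma/\eta=\rho/h .
\]
Then $\eta\le\sigma^2$, $h\le\sigma^3$ and $\mu^{-1}\le\sigma\le1$. The parameter $z$ runs over the union $\Omega$ of the two discs $|z-\tau\mp i\eta|<\eta/2$, where $|z|\asymp1$. The exponent $m$ is arbitrarily large, and constants may depend on it.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2$, and $\jb{t}=(1+|t|^2)^{1/2}$. Put
\[
\|u\|_k=\|\jb{hD}^ku\|,\qquad
\|u\|_*=\|u\|_2+(h/\sigma)^{1/2}\sup_t\|u(t,\cdot)\|_1,
\]
the last norm being taken on the hyperplane $w_1=t$. By ellipticity, $\|u\|_2\lesssim\|Hu\|+\|u\|$. Finally, let
\[
r=r_{x_0}=T^{-1}(|w-x_0|^2+h^2)^{1/2}.
\]
We say that $u$ is \emph{localized at $x_0$ with size $L$} if $\|u\|_2+\|r^mu\|_*\le C_mL$ for all $m\ge1$.

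\subsection{Resolvent estimates}

\begin{proposition}\label{P21}
For $z\in\Omega$ and $m\ge1$,
\begin{equation}\label{res}
\|Rf\|_*\lesssim\eta^{-1}\|f\|,\qquad
\|r^mRf\|_*\lesssim\|Rf\|_2+\eta^{-1}\sum_{j=1}^m\|r^jf\| .
\end{equation}
\end{proposition}

\begin{proof}
(a) If $v''+\kappa v=F$ on $[-1,1]$ with $\kappa\in\bR$, then, uniformly in $\kappa$,
\begin{equation}\label{ode}
(1+\max(0,-\kappa))|v(0)|^2\lesssim\int_{-1}^1(|v|^2+|F|^2).
\end{equation}
Indeed,
\[
v(t)+v(-t)=2v(0)\cos(\sqrt\kappa\,t)+\int_0^t\frac{\sin(\sqrt\kappa\,(t-t'))}{\sqrt\kappa}\bigl(F(t')+F(-t')\bigr)dt'.
\]
For $\kappa\ge-1$ take norms in $L^2(0,1)$. For $\kappa<-1$ divide by $\cosh(\sqrt{-\kappa}\,t)$ and take norms in $L^2(\frac12,1)$.

(b) Let $B_t$ be the tangential operator $H-h^2D_1^2$ frozen at $w_1=t$. In the slab $|w_1-t|\le h/\sigma$, where $h/\sigma\le\sigma^2$, the function $(h^2D_1^2+B_t-\tau)u$ has norm $\lesssim\|(H-\tau)u\|+\sigma^2\|u\|_2$. Rescale the slab to $[-1,1]$ and use \eqref{ode} in the spectral representation of $B_t$, with $\kappa=\sigma^{-2}(\tau-B_t)$. This gives
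\[
\|u\|_*\lesssim\|u\|_2+\sigma^{-2}\|(H-\tau)u\|.
\]
Since $\eta\le\sigma^2$, the first estimate follows.

(c) We have $|(h\partial)^\alpha r^m|\lesssim\eta r^{m-1}$ for $|\alpha|=1,2$, because $r\ge\eta$. Hence
\[
\|(H-z)r^mRf\|\lesssim\|r^mf\|+\eta\|r^{m-1}Rf\|_1 .
\]
The second estimate follows from the first by induction on $m$.
\end{proof}

Consider functions
\[
f(w)=(2\pi h)^{-d}\int e^{i(w-x_0)\cdot\xi/h}q(\xi)\,d\xi .
\]
We call $q$ the symbol of $f$, and we call $f$ a \emph{source at $x_0$} if $q$ is bounded in the Schwartz space. Now let $\sigma\le\theta\le1$, and take orthonormal coordinates, one of which, $\xi_e$, is along a given unit vector $e$. For $k=0,1$ we write $f\in\cN^k(x_0)$ if
\[
|\partial^\alpha q|\le C_{\alpha m}\,\theta^k(\theta+|\xi_e|)^{-k-\alpha_e}\jb{\xi}^{-m}\qquad\text{for all }\alpha,m .
\]
Elements of $\cN^1(x_0)$ will be called \emph{needles}. A source belongs to $\cN^0$ for every $\theta$, and it is a needle for $\theta=1$. The class $\cN^1$ is preserved by $\xi\cdot\partial_\xi$. So, by Plancherel's theorem, a needle satisfies
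\begin{equation}\label{needle}
\|f\|+\|(w-x_0)\cdot\nabla f\|\lesssim N,\qquad\|r^mf\|\lesssim(\eta/\theta)^mN,\qquad N:=(\theta h^{-d})^{1/2}.
\end{equation}

\begin{proposition}\label{P22}
If $f$ is a needle at $x_0$ and $z\in\Omega$, then $Rf$ is localized at $x_0$ with size $\jb{x_0/T}N\eta^{-1/2}$.
\end{proposition}

\begin{proof}
Put $N'=\jb{x_0/T}N$ and $\cD=(w-x_0)\cdot(\nabla-ih^{-1}\bV(x_0))$. Since $|\bV(x_0)|\lesssim|x_0|$ and $\theta\ge T$, \eqref{needle} gives $\|\cD f\|+\|\cD^*f\|\lesssim N'$. Freezing the coefficients at $x_0$, we find
\[
[\cD,H]=-2(H-V(x_0))+W,
\]
where $W$ is a second order operator with coefficients $O(|w-x_0|+h)$. Therefore
\begin{equation}\label{mourre}
2(z-V(x_0))R^2=[\cD,R]-2R+RWR .
\end{equation}

Take $z=\tau+i\eta'$ with $\eta\le\eta'\le1$, and put $T'=h/\eta'\le\theta$ and $F(\eta')=(Rf,f)$. Then $\|Rf\|^2=\|R^*f\|^2\le|F|/\eta'$. Proposition~\ref{P21}, with $\eta'$ in place of $\eta$ and $m=1$, gives
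\[
\|WRf\|\lesssim T'(\|Rf\|+N/\theta)\le T'\|Rf\|+N .
\]
Since $F'=i(R^2f,f)$, \eqref{mourre} and \eqref{mh} now imply
\[
|F'|\lesssim N'\|Rf\|+T'\|Rf\|^2\lesssim(\eta'^{-1/2}+h\eta'^{-2})(|F|+N'^2).
\]
The first factor has bounded integral over $[h,1]$, and $|F(1)|\lesssim N^2$. By Gronwall's lemma $|F(\eta)|\lesssim N'^2$. By the spectral theorem, $\|Rf\|_2\lesssim N'\eta^{-1/2}$ throughout $\Omega$. It remains to use \eqref{res}, noting that $\eta^{-1}\|r^jf\|\lesssim N/\theta\le N\eta^{-1/2}$ for $j\ge1$.
\end{proof}

\section{Commutator method}\label{S3}

\subsection{Kernel estimates}

Fix $x\in\bR^d$ and put $s=(|x|+h)/T$. Let $Y$ denote either the dilation field $w\cdot\nabla$ or the generator of rotations in a two-dimensional plane about $0$. Let $Y'$ denote a field of the same two types centered at $x$. For a holomorphic family of operators $K(z)$, $z\in\Omega$, put
\[
\cL_YK=[Y,K]-2\kappa_Y\,z\partial_zK,
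\]
where $\kappa_Y=1$ for dilations and $\kappa_Y=0$ for rotations. Define $\cL_{Y'}$ in the same way. These operations obey the Leibniz rule.

We call $K$ \emph{regular} if each of the families
\begin{equation}\label{four}
K_1=K,\qquad\mu^{-1}\cL_YK,\qquad\mu^{-1}\cL_{Y'}K,\qquad\mu^{-2}\cL_Y\cL_{Y'}K
\end{equation}
satisfies
\begin{equation}\label{reg}
|(K_1f,f')|\lesssim\theta h^{-d}\jb s^{-m}
\end{equation}
for all $Y,Y',\theta,e,m$ and all needles $f$ at $0$ and $f'$ at $x$.

\begin{proposition}\label{P31}
If $K$ is regular and $\phi,\psi$ are sources at $0$ and $x$, then in $\Omega$
\begin{equation}\label{gain}
\eta^2|\partial_z^2(K\phi,\psi)|\lesssim h^{-d}\sigma(\sigma+s)\jb s^{-m}.
\end{equation}
\end{proposition}

\begin{proof}
(a) \emph{Rotations.} We first show that
\begin{equation}\label{rot}
|(K\phi,\psi)|\lesssim\theta h^{-d}\jb s^{-m}\qquad\text{with }\theta=\min(1,\sigma+\rho/|x|).
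\end{equation}
If $\theta=1$ this is \eqref{reg}. Otherwise choose a unit vector $e\perp x$. Let $Y,Y'$ be the rotations about $0$ and $x$ in the plane spanned by $x$ and $e$, oriented so that $Y-Y'=|x|\partial_e$. They are antisymmetric, so
\begin{equation}\label{ids}
\begin{aligned}
|x|\,(K\partial_ef,f')&=(KYf,f')+(Kf,Y'f')+([Y',K]f,f'),\\
-|x|\,(Kf,\partial_ef')&=(KYf,f')+(Kf,Y'f')+([Y,K]f,f').
\end{aligned}
\end{equation}
A rotation about $x_0$ acts on symbols as a rotation. Since $\mu^{-1}\le\theta$, the operators $\mu^{-1}Y$ and $\mu^{-1}Y'$ preserve $\cN^k(0)$ and $\cN^k(x)$ respectively.

Dividing the symbol by $1+i\xi_e/\theta$, we can write any element of $\cN^0$ as $f+h\theta^{-1}\partial_ef$ with a needle $f$. Note that $h/(\theta|x|)\le\mu^{-1}$. Write $\phi$ in this way and use the first identity in \eqref{ids}. We obtain terms $(K_1f,f')$ with bounded coefficients, where $f\in\cN^1(0)$, $f'\in\cN^0(x)$, and $K_1$ is $K$ or $\mu^{-1}\cL_{Y'}K$. Now write $f'$ in this way and use the second identity for $K_1$. All resulting terms have the form \eqref{reg}, which proves \eqref{rot}.

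(b) \emph{Dilations.} If $Y'$ is the dilation about $x$, then
\[
2z\partial_z(K\phi,\psi)=(K\phi,Y'^*\psi)-(KY'\phi,\psi)-((\cL_{Y'}K)\phi,\psi).
\]
Apply to each term on the right the same identity with the dilation $Y$ about $0$. Each of $Y,Y',Y^*,Y'^*$ maps a source at $0$ or $x$ to $\lambda$ times a source at the same point, where $\lambda=1+|x|/h=s/\eta$. Use \eqref{rot} for the terms containing $K$ itself, and \eqref{reg} for sources in the other terms. As $|z|\asymp1$, we get
\[
|\partial_z^2(K\phi,\psi)|\lesssim(\lambda^2\theta+\lambda\mu+\mu^2)h^{-d}\jb s^{-m}.
\]
Finally $\lambda\theta\le\lambda\sigma+1+\rho/h\le(s+2)\mu$, $\eta\lambda=s$ and $\eta\mu=\sigma$. This gives \eqref{gain}.
\end{proof}

\subsection{Regular families}

Call an operator $M$ \emph{tempered} if, for some fixed $n$ and all $m\ge0$,
\[
\|\jb{r_0}^mMu\|\lesssim\jb s^n\|\jb{r_0}^{m+n}u\|_2 .
\]

\begin{proposition}\label{P32}
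Let $R,R'$ be the resolvents of two operators $H,H'$ as in Section~\ref{S2}. The family $K=\eta RMR'$ is regular in each of the following cases:
\begin{enumerate}
\item $M=I$;
\item $M=\rho^{-1}(H-H')$, and the coefficients of $H-H'$ are $O(\rho)$;
\item $R'=R_0$, and the families \eqref{four} built from $M=M(z)$ are tempered.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Call an operator \emph{singular} if it has the form
\[
\frac h{\sigma T^2}\sum_{|\alpha|\le2}Y_1Y_1'\,\omega_\alpha(w)(hD')^\alpha,\qquad
|\omega_\alpha|+|\nabla_{w'}\omega_\alpha|\lesssim\omega(w_1),
\]
where $Y_1,Y_1'$ are the first components of the fields. Let $u$ and $v$ be localized at $0$ and $x$ respectively, with size $1$. If $P$ is tempered or singular, then
\begin{equation}\label{pair}
|(Pu,v)|\lesssim\jb s^{-m}.
\end{equation}
For tempered $P$ this follows from $\jb s\lesssim\jb{r_0}\jb{r_x}$. For singular $P$, move one derivative onto $v$ when $|\alpha|=2$. Since $|Y_1|+h\lesssim Tr_0$ and $|Y'_1|+h\lesssim Tr_x$, this gives
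\[
|(Pu,v)|\lesssim\frac h\sigma\int\omega(w_1)\,r_0r_x\,(|u|+|hD'u|)(|v|+|hD'v|)\,dw .
\]
Now use $\jb s\lesssim\jb{r_0}\jb{r_x}$ again, and the trace part of $\|\cdot\|_*$ on each hyperplane $w_1=t$.

Also, by \eqref{res}, if $P$ is tempered then $\eta RPu$ is localized at $0$ with size $\jb s^n$.

(b) Since $[Y,H_0]=-2\kappa_YH_0$, we have
\[
\cL_YR=2\kappa_YR-RW_YR,\qquad W_Y=[Y,H-H_0]+2\kappa_Y(H-H_0),
\]
and likewise for $Y'$ and for $R'$. By \eqref{b}, $W_Y$ and $W_{Y'}$ are $T$ times tempered operators. So is $[Y,W_{Y'}]$, except for the terms $Y_1Y_1'(\partial_1^2b_\alpha)(hD')^\alpha$. These form $T^2\sigma/h=T\mu$ times a singular operator. Note that $T\le\eta\mu$.

In case (ii) the same computation shows that $M$ is tempered and that $[Y,M]$ and $[Y',M]$ are $T/\rho$ times tempered operators. Further, $[Y,[Y',M]]$ is $T/\rho$ times a tempered operator plus $T\mu/\rho$ times a singular one. Note that $T/\rho\le\mu$.

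(c) By the Leibniz rule, each family \eqref{four} is thus a finite sum, with bounded coefficients, of products
\[
\eta\,R\,P_1(\eta R)P_2\cdots(\eta R)P_kR .
\]
Here each $R$ stands for either resolvent, and each $P_j$ is tempered, except that one of them may be singular. Apply such a product to $f$ and pair it with $f'$. Cut it at the singular factor if there is one, and at $P_1$ otherwise.

By Proposition~\ref{P22} and (a), the part to the right of the cut, applied to $f$, is localized at $0$ with size $\jb s^{n'}N\eta^{-1/2}$, with $n'$ fixed. Apart from the leading $\eta$, the part to the left is $R$ or $RM(\eta R')$. The latter occurs only when the singular factor comes from $R'$. This excludes case (iii), because $W_Y=0$ for $H_0$. In cases (i) and (ii), $M$ is a symmetric differential operator with bounded coefficients. So, by Propositions~\ref{P22} and~\ref{P21}, the adjoint of the left part, applied to $f'$, is localized at $x$ with size $\jb sN\eta^{-1/2}$. Now \eqref{pair} gives \eqref{reg}, since $N^2=\theta h^{-d}$.
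\end{proof}

Since $\partial_zR=R^2$, case (i) and Proposition~\ref{P31} give the following.

\begin{corollary}\label{C33}
For sources $\phi,\psi$ at $0$ and $x$, in $\Omega$,
\[
\eta^3|\partial_z^3(R\phi,\psi)|\lesssim h^{-d}\sigma(\sigma+s)\jb s^{-m}.
\]
\end{corollary}

\section{Straight ray method}\label{S4}

\subsection{Approximate solution}

Fix $\chi_0\in C_0^\infty$, equal to $1$ near $0$ and supported in a small ball. Put $\gamma=g-I+\tau^{-1}VI$ and
\[
\bar c(w)=\chi_0(w)\int_0^1c(tw)\,dt,\qquad
\Lambda(w)=\bar\bV(w)\cdot w,\qquad\Phi(w)=w-\tfrac12\bar\gamma(w)w .
\]
The functions $\gamma$ and $\bV$ are Lipschitz and vanish at $0$. Hence $|\nabla\Lambda|+|\nabla\Phi-I|\lesssim|w|$, and we may choose $\chi_0$ so that $|\nabla\Phi-I|\le\frac12$. Thus $\Phi$ is a bi-Lipschitz map with $|\Phi(w)-w|\le|w|/2$.

In this subsection $\eta\ge h^{2/3}$, so that
\[
\sigma=\eta^{1/2},\qquad\mu=1/\sigma=T/\rho,\qquad T^2\le\rho=h/\sigma\le h^{2/3}.
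\]
Mollify the coefficients of $H$ on the scale $\rho$, and add constants to restore their values at $0$. This changes them by $O(\rho)$ and gives another operator $H_\rho$ of the class of Section~\ref{S2}. Let $R_\rho,\Lambda_\rho,\Phi_\rho$ be the corresponding objects, and put
\[
Uf=e^{i\Lambda_\rho/h}f\circ\Phi_\rho .
\]
Let $S$ be the class of functions $p(w,z)$, holomorphic in $z\in\Omega$, such that for some fixed $n$ and all $\beta,j$
\[
|\partial_w^\beta\partial_z^jp|\le C_{\beta j}\,\rho^{-|\beta|}\mu^j\jb{w/T}^n .
\]

\begin{proposition}\label{P41}
\begin{enumerate}
\item If $p\in S$, then $\eta R_\rho\,pU\,R_0$ is regular.
\item If $\phi$ is a source at $0$, then there are finitely many $p_j\in S$ and sources $\phi_j$ at $0$ such that
\begin{equation}\label{param}
(H_\rho-z)UR_0\phi=\phi+h\phi_0+\rho\sum_{j\ge1}p_jUR_0\phi_j .
\end{equation}
\end{enumerate}
\end{proposition}

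\begin{proof}
We drop the subscript $\rho$. If $c$ is an entry of $g-I$, $\gamma$ or $\bV$, or $c=V$, then $c,\bar c\in TS$ and $\nabla c,\nabla\bar c\in S$. Hence
\begin{equation}\label{sym}
\Lambda,\ \Phi-w\in T^2S,\qquad\nabla\Lambda,\ \nabla\Phi-I\in TS,\qquad\nabla^2\Lambda,\ \nabla^2\Phi\in\mu S .
\end{equation}

(a) For a field $Y=\sum Y_j\partial_j$ centered at $0$ or $x$ we have $Yp\in\jb s\mu S$, $z\partial_zp\in\mu S$ and
\[
[Y,U]=ih^{-1}(Y\Lambda)U+ih^{-1}\sum_j(Y\Phi_j-Y_j\circ\Phi)\,U\,hD_j .
\]
The $Y_j$ are affine, so by \eqref{sym} the functions in parentheses lie in $\jb sT^2S$. Also $T^2/h\le\mu$. Thus each family \eqref{four} built from $pU$ is a sum of terms $p_\alpha U(hD)^\alpha$ with $|\alpha|\le2$ and $p_\alpha\in\jb s^2S$. These are tempered, and Proposition~\ref{P32}(iii) proves (i).

(b) By the chain rule $HU=\sum_{|\alpha|\le2}p_\alpha U(hD)^\alpha$. Modulo polynomials in $\xi$ with coefficients in $\rho S$, the polynomial $\sum p_\alpha\xi^\alpha$ equals $a(w,\nabla\Lambda+{}^t(\nabla\Phi)\xi)$, because $h\mu=\rho$. Since $T^2\le\rho$, we may also drop products of two elements of $TS$. This leaves
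\[
|\xi|^2+(g-I)\xi\cdot\xi-2\bV\cdot\xi+V+2\,\xi\cdot\nabla(\bar\bV\cdot w)-\xi\cdot\nabla(\bar\gamma w\cdot\xi).
\]
Now work also modulo the terms $p\,(w_l\xi_j-w_j\xi_l)\xi^\alpha$ with $p\in S$, $|\alpha|\le1$. This allows us to replace $\xi_jw_l\,\partial_j\bar c$ by $\xi_lw_j\,\partial_j\bar c$. The last two terms then become
\[
2(\bar\bV+w\cdot\nabla\bar\bV)\cdot\xi-(\bar\gamma+w\cdot\nabla\bar\gamma)\xi\cdot\xi .
\]
But $\bar c+w\cdot\nabla\bar c=c$ where $\chi_0=1$, so this equality holds everywhere modulo $T^2S$. The whole polynomial therefore reduces to
\[
|\xi|^2-\tau^{-1}V(|\xi|^2-\tau).
\]

All discarded terms, applied to $R_0\phi$, have the form $\rho\,p_jUR_0\phi_j$. This is clear for those with coefficients in $\rho S$. For the others note that $w_lU-Uw_l\in T^2S\cdot U$, and that $w_lhD_j-w_jhD_l$ commutes with $R_0$ and maps a source at $0$ to $h$ times a source. So, up to such terms,
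\[
(H-z)UR_0\phi=(1-V/\tau)U\phi-\tau^{-1}V(z-\tau)UR_0\phi .
\]
The last term has the same form, since $V\in TS$ and $z-\tau\in\sigma S$.

Finally put $w=h\zeta$. As $h\le\rho$, the functions $\Lambda/h$, $\Phi/h-\zeta$ and $V$, with all their $\zeta$-derivatives, are $O(h\jb\zeta^2)$. Together with $|\Phi-w|\le|w|/2$, this gives $(1-V/\tau)U\phi=\phi+h\phi_0$ with a source $\phi_0$.
\end{proof}

\subsection{Spectral asymptotics}

Let $\phi,\psi$ be sources at $0$ and $x$ whose symbols are supported in a fixed ball, and let $|x|\lesssim1$. Introduce the source
\[
\psi_*(w)=e^{-i\Lambda(x)/h}\psi(w+x-\Phi(x))
\]
at the point $\Phi(x)$. It does not depend on $\eta$.

\begin{proposition}\label{P42}
For all $\eta\in[h,1]$, at $z=\tau\pm i\eta$,
\begin{equation}\label{diff}
\eta^3\bigl|\partial_z^3\bigl((R\phi,\psi)-(R_0\phi,\psi_*)\bigr)\bigr|\lesssim h^{-d}T(\sigma+s)\jb s^{-2}.
\end{equation}
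\end{proposition}

\begin{proof}
If $\eta\le h^{2/3}$, then $\sigma=T$, and Corollary~\ref{C33} bounds the two terms separately.

Let $\eta\ge h^{2/3}$. By \eqref{param},
\[
R\phi-UR_0\phi=-R(H-H_\rho)R_\rho\phi-hR_\rho\phi_0-\rho\sum_jR_\rho\,p_jUR_0\phi_j .
\]
The middle term is covered by Corollary~\ref{C33}, since $h\sigma\le T$. By Propositions~\ref{P32}(ii) and~\ref{P41}(i), each of the others is $\rho/\eta$ times a regular family applied to a source. They are covered by \eqref{gain} and Cauchy's estimate, since $\rho\sigma/\eta=T$.

It remains to estimate
\[
\eta^3\partial_z^3\bigl((UR_0\phi,\psi)-(R_0\phi,\psi_*)\bigr)
=\int\Bigl(e^{i\Lambda_\rho(w)/h}v(\Phi_\rho(w))-e^{i\Lambda(x)/h}v(\Phi(x)+w-x)\Bigr)\overline{\psi(w)}\,dw,
\]
where $v=\eta^3\partial_z^3R_0\phi$. The values of $v$ and $h\nabla v$ at any point are pairings of $v$ with sources at that point, because the symbol of $\phi$ has bounded support. So they obey the bound of Corollary~\ref{C33}, with that point in place of $x$.

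Put $\zeta=(w-x)/h$. The two phases, and the two arguments of $v$, differ by
\[
O\bigl(\rho|x|+|w-x|(|x|+|w-x|)\bigr)=O(\rho Ts\jb\zeta^2).
\]
Both arguments lie within $|x|/2+Ch|\zeta|$ of $x$. So on the segment joining them the value of $s$ changes by at most a factor $C\jb\zeta$. Since $\psi$ decays rapidly in $\zeta$, the integral is
\[
O\bigl(\mu Ts\cdot h^{-d}\sigma(\sigma+s)\jb s^{-3}\bigr).
\]
As $\mu\sigma=1$, this proves \eqref{diff}.
\end{proof}

We pass to projectors by a variant of Pleijel's formula. Put
\[
\Theta_b(\lambda)=\frac12+\frac1\pi\int_b^\infty\eta^3\,\Im(\lambda-\tau-i\eta)^{-4}\,d\eta .
\]
Three integrations by parts in $\int_0^\infty\Re(t-i\eta)^{-1}d\eta=\frac\pi2\operatorname{sgn}t$ show that $\Theta_0=\mathbf 1_{(-\infty,\tau)}$ away from $\tau$. The integral over $(0,h)$ is $O(\min(1,h^4|\lambda-\tau|^{-4}))$. Hence, for any self-adjoint operator $B$,
\begin{equation}\label{taub}
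|((E_B-\Theta_h(B))u,v)|\lesssim h^2\|(B-\tau-ih)^{-1}u\|\,\|(B-\tau-ih)^{-1}v\| .
\end{equation}
The integrand in $\Theta_b(B)$ is a linear combination of the operators $\eta^3\partial_z^3(B-z)^{-1}$ at $z=\tau\pm i\eta$.

\begin{proposition}\label{P43}
$(E_H\phi,\psi)=(E_{H_0}\phi,\psi_*)+O(h^{1-d})$.
\end{proposition}

\begin{proof}
Proposition~\ref{P22} with $\eta=h$ and $\theta=1$ bounds the norms in \eqref{taub} by $Ch^{-(d+1)/2}$. So we may replace both projectors by $\Theta_h$.

By \eqref{diff} the range $h\le\eta\le1$ contributes at most
\[
Ch^{1-d}\int_h^1\Bigl(\frac h\eta+\eta^{1/2}+\min(s,s^{-1})\Bigr)\frac{d\eta}\eta\lesssim h^{1-d},
\]
because $s$ is proportional to $\eta$.

It remains to treat $\Theta_1$. For $|\Im z|\ge\frac12$, \eqref{b} gives
\[
\|(R-R_0)\phi\|=\|R(H-H_0)R_0\phi\|\lesssim h^{1-d/2}|\Im z|^{-2}.
\]
By Cauchy's estimate, $((\Theta_1(H)-\Theta_1(H_0))\phi,\psi)=O(h^{1-d})$. The function $\Theta_1$ is smooth with bounded derivatives, so $\Theta_1(H_0)\phi$ is a source at $0$. Its pairing with $\psi-\psi_*$ is therefore $O(h^{-d}\jb{x/h}^{-2}|x|^2/h)=O(h^{1-d})$.
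\end{proof}

\section{Synthesis and concluding remarks}

We first record how $\cW$ depends on the coefficients. It vanishes if $V>\tau$. Otherwise
\begin{equation}\label{weyl}
\cW(\zeta;w)=h^{-d}\det G\;e^{i\bV\cdot\zeta/h}J(G\zeta/h),\qquad G=(\tau-V)^{1/2}g^{-1/2},
\end{equation}
where $J(\zeta)=(2\pi)^{-d}\int_{|\xi|<1}e^{i\zeta\cdot\xi}d\xi$. The classical decay of Bessel functions gives $|J|+|\nabla J|\lesssim\jb\zeta^{-(d+1)/2}$. Put $\lambda=1+|\zeta|/h$. Suppose that the factor $\det G$ is changed by $O(h\lambda)$, and that $\bV$ and the matrix inside $J$ are changed by $O(\kappa)$, the matrix remaining uniformly invertible. By the mean value theorem, \eqref{weyl} then changes by
\begin{equation}\label{stab}
O\bigl(h^{-d}\lambda^{-(d+1)/2}(h\lambda+\min(1,\kappa\lambda))\bigr).
\end{equation}
If $\kappa\lesssim(|\zeta|+h)^2$, this is $O(h^{1-d})$ for all $d\ge2$, because $\min(1,h^2\lambda^3)\le h\lambda^{3/2}$. If $d\ge3$, it is $O(h^{1-d})$ already for $\kappa\lesssim|\zeta|+h$.

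\begin{proof}[Proof of Theorem~\ref{T1}]
(a) \emph{Reflection.} Extend the coefficients of $A$ evenly in $x_1$. Outside $B(0,\frac78)$ interpolate them, by an even cutoff, to their values at $0$. Then mollify them on the scale $h^2$ with an even kernel. The resulting operator $H$ satisfies \eqref{class} and commutes with the reflection.

Restrict $H$ to odd functions in the Dirichlet case and to even functions in the Neumann case. We get a self-adjoint operator $A'$ in the half-space with the same boundary condition as $A$. In $B(0,\frac78)$ its coefficients differ from those of $A$ by $O(h^2)$.

(b) \emph{Smoothing.} Fix a real radial $\varphi\in C_0^\infty$, equal to $1$ on a large ball containing all the sets $\{\xi\colon a(w,\xi)\le\tau+1\}$. Let $\phi_y$ be the source at $y$ with symbol $\varphi$. Let $\chi_1\in C_0^\infty(B(0,\frac34))$ be radial and equal to $1$ on $B(0,\frac58)$. Put $f_y=\chi_1(\phi_y\mp\phi_{\tilde y})|_X$. We claim that
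\begin{equation}\label{smooth}
e_h(x,y,\tau)=(E_Af_y,f_x)+O(h^{1-d}).
\end{equation}

Let $\|f\|=1$ and $u(t)=e^{t(A-\tau)}E_Af$ for $t\ge0$. Then $\|u(t)\|\le1$, and $u$ solves a parabolic equation in reversed time. We use the standard local estimate \cite[Chapters III--IV]{LSU}: for a solution in a unit cylinder, or in a half-cylinder with the Dirichlet or Neumann condition on the flat side, the $L^2$-norm bounds the derivatives up to order $3$ in the cylinder of half the size with the same final time. After the rescaling $w\mapsto w/h$, it gives $|(h\partial)^\alpha u|\lesssim h^{-d/2}$ for $|\alpha|\le3$ in $X\cap B(0,\frac34)$, uniformly in $t\ge0$.

Let $v$ be the odd or even extension of $\chi_1u$, and put $A_y=a(y,hD)$. Then $v\in C^{1,1}$ and
\[
\partial_tv=(A_y-\tau)v+F,\qquad|F|\lesssim h^{-d/2}(|w-y|+h).
\]
Therefore
\[
(1-\varphi(hD))v(0)=-\int_0^\infty(1-\varphi(hD))e^{-t(A_y-\tau)}F(t)\,dt .
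\]
The operator in the integrand is convolution with a function $k_t$ such that $\int(|w|+h)|k_t|\,dw\lesssim he^{-t/2}$. Indeed, in the variable $w/h$ the kernel is a Gaussian minus a bounded Schwartz function for $t\le1$, and is $O(e^{-t/2})$ in the Schwartz space for $t\ge1$. Evaluating at $y$, we get
\[
|(E_Af)(y)-(E_Af,f_y)|\lesssim h^{1-d/2}.
\]
This means that $e_y=e_h(\cdot,y,\tau)$ satisfies $\|e_y-E_Af_y\|\lesssim h^{1-d/2}$. Since $\|f_y\|\lesssim h^{-d/2}$ and $e_h(x,y,\tau)=(e_y,e_x)$, \eqref{smooth} follows.

(c) \emph{Localization.} Let $R_A,R_{A'}$ be the resolvents. Let $\chi\in C_0^\infty(B(0,\frac78))$ be radial and equal to $1$ on $B(0,\frac34)$. Put $q_y(z)=(A\chi-\chi A')R_{A'}f_y$. Then $R_Af_y=\chi R_{A'}f_y-R_Aq_y$. Using this identity for both $y$ and $x$, we get
\[
(R_Af_y,f_x)-(R_{A'}f_y,f_x)=-(q_y(z),\chi R_{A'}^*f_x)+(R_Aq_y(z),q_x(\bar z)).
\]
Let $|z-\tau\mp i\eta|<\eta/2$. For $h\le\eta\le1$, apply Proposition~\ref{P22} to $H$ and the sources $\chi_1\phi_y$, $\chi_1\phi_{\tilde y}$, each taken as the origin. Since $r\gtrsim1/T$ on the support of $\nabla\chi$, it gives
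\[
\|R_{A'}f_y\|_2\lesssim(h^{-d}/\eta)^{1/2},\qquad\|q_y\|\lesssim hT(h^{-d}/\eta)^{1/2}.
\]
The same bounds hold for $x$. So the difference above is $O(h^{2-d}\eta^{-2})$. For $\eta\ge1$ we have $\|R_{A'}f_y\|_2\lesssim h^{-d/2}\eta^{-1}$ and $\|q_y\|\lesssim h^{1-d/2}\eta^{-1}$, so the difference is $O(h^{1-d}\eta^{-2})$.

By Cauchy's estimate the pairings of $\Theta_h(A)f_y$ and $\Theta_h(A')f_y$ with $f_x$ differ by $O(h^{1-d})$. For $\eta=h$ we also get $\|R_Af_y\|\lesssim h^{-(d+1)/2}$, and likewise for $x$. So \eqref{taub} applies to both operators. With \eqref{smooth}, and after removing $\chi_1$ at a cost $O(h^\infty)$, this yields
\[
e_h(x,y,\tau)=(E_H\phi_y,\phi_x)\mp(E_H\phi_{\tilde y},\phi_x)+O(h^{1-d}).
\]

(d) \emph{Calculation.} Move $y$ to the origin and normalize $H$ as in Section~\ref{S2}. The pairing and the Weyl expression transform in the same way. The symbols of both sources equal $1$ on $\{|\xi|^2\le\tau\}$. So Proposition~\ref{P43} gives, modulo $O(h^{1-d})$, zero if $\tau<0$, and
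\[
h^{-d}\tau^{d/2}e^{i\bar\bV(x)\cdot x/h}J\bigl(\tau^{1/2}(I-\tfrac12\bar\gamma(x))x/h\bigr)
\]
if $\tau>0$. If $G$ is built from the mean values of $g$ and $V$ over $[0,x]$, then $G=\tau^{1/2}(I-\frac12\bar\gamma(x))+O(|x|^2)$. By \eqref{stab}, $(E_H\phi_y,\phi_x)$ is therefore, modulo $O(h^{1-d})$, the Weyl expression \eqref{weyl} with $\zeta=x-y$ and with $g,\bV,V$ replaced by their mean values over $[y,x]$. The same holds with $\tilde y$ in place of $y$.

Let $c$ be a coefficient of $A$. The corresponding coefficient of $H$ is $c(|w_1|,w')+O(h^2)$. The mean value of $(|w_1|,w')$ is $\frac12(x+y)$ over $[y,x]$ and $w^*$ over $[\tilde y,x]$. By Taylor's formula at these two points, the mean values of the coefficient are
\[
c\bigl(\tfrac12(x+y)\bigr)+O(|x-y|^2+h^2)\qquad\text{and}\qquad c(w^*)+O(|x-\tilde y|^2+h^2).
\]
One more use of \eqref{stab} gives \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
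We have $|w^*-\frac12(x+\tilde y)|\lesssim|x-\tilde y|\asymp\ell$. So \eqref{stab} with $\kappa=\ell$ bounds $e_{h,\mathsf{corr}}$, and (i) and (ii) follow from \eqref{main}. In (iii) we have $|x-y|\asymp|x-\tilde y|\asymp\ell$. By \eqref{weyl} both terms in \eqref{main} are then $O(h^{-1/2}\ell^{-3/2})=O(h^{-1-3\delta/2})$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item In a ball that does not meet the boundary, the same proof without the reflection gives the first term of \eqref{main} alone. We do not treat the interior result for general pseudodifferential operators, \cite[Theorem 1.1]{Iv}, and we do not use it.
\item The coefficients of $A$ may depend on $h$ within the stated bounds. So the term $O(h^2)$ which is added to $V$ on passing to normal coordinates is harmless.
\item The Dirichlet and Neumann conditions are used only to turn the boundary into a kink. Sections~\ref{S2}--\ref{S4} apply to every operator satisfying \eqref{class}, for instance to one with several parallel kinks.
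\end{enumerate}
\end{remark}

\end{document}
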